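\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\ap}{Ap}

\begin{document}

\title{A double counting approach to Wilf's conjecture in case $|P| \ge m/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a numerical semigroup with multiplicity $m$, conductor $c$ and minimal generating set $P$, and let $L$ be its set of elements below $c$. Wilf's conjecture predicts that $|P||L| \ge c$. Eliahou proved it in case $|P| \ge m/3$, using a long case analysis of matchings in graphs together with his earlier solution of the case $c \le 3m$. We give a short proof which needs neither. It rests on a lower bound for $|P||L|-c$, obtained by double counting, whose error term only involves Ap\'ery elements that are sums of three or more generators.
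\end{abstract}

\begin{quote}
\textit{Keywords and phrases.} Numerical semigroup; Wilf's conjecture; Ap\'ery set; depth; downset.
\end{quote}

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$, and write $[a,b[$ for the set of integers $n$ with $a \le n<b$. A \emph{numerical semigroup} is an additive submonoid $S$ of $\N$ such that $\N \setminus S$ is finite. Its least positive element $m$ is its \emph{multiplicity}, and the least $c \in \N$ such that $c+\N \subseteq S$ is its \emph{conductor}. A positive element of $S$ is \emph{primitive} if it is not a sum of two positive elements of $S$. The primitive elements form the minimal generating set $P$ of $S$. We set
$$
L=S \cap [0,c[, \qquad W(S)=|P||L|-c.
$$

Wilf's conjecture, which goes back to a question of 1978~\cite{W}, is the statement that $W(S) \ge 0$ for every $S$. Its known cases include $|P| \le 3$~\cite{FGH}, $c \le 3m$~\cite{E1} and $|P| \ge m/2$~\cite{Sa}; many more are described in the survey~\cite{D}. Svoray~\cite{Sv} has recently shown that there are at most finitely many counterexamples, with a bound far too large for enumeration. The aim of this paper is to give a simple proof of the following result.

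\begin{theorem}[Eliahou~\cite{E2}]\label{thm main}
Every numerical semigroup $S$ with $|P| \ge m/3$ satisfies $W(S) \ge 0$.
\end{theorem}

The proof in~\cite{E2} attaches a graph with loops to $S$, and reduces to the case where no matching covers more than four vertices. The remaining graphs are then sorted by several parameters, and $W(S)$ is estimated anew in each subcase. That proof calls on the known cases $|P| \le 3$ and $c \le 3m$, the second of which depends on Macaulay's theorem on Hilbert functions. Here one inequality, Theorem~\ref{thm bound}, takes the place of all those estimates. The only result we use without proof is the following classical one.

\begin{theorem}[Fr\"oberg, Gottlieb and H\"aggkvist~\cite{FGH}]\label{thm FGH}
Every numerical semigroup $S$ with $|P| \le 3$ satisfies $W(S) \ge 0$.
\end{theorem}

Several of our tools come from earlier work, although we prove them again. The depth function and its basic properties are taken from~\cite{E2}, as is the idea of pairing factors so as to reach $|L| \ge 3\lceil c/m \rceil$. The representation of the Ap\'ery set by a downset is due to Zhai~\cite{Z}, who averaged over it to get $W(S) \ge -(m-1)(|P|-2)/2$. Downsets of monomials also underlie~\cite{E3}, which treats the case where $|P| \ge m/4$ and $m$ divides $c$. Our Lemma~\ref{lem count} is an exact form of Zhai's averaging, and is a case of an identity of Svoray~\cite[Lemma~2.6]{Sv}. What we add is the rounding estimate of Lemma~\ref{lem round}, which loses nothing in degrees up to $2$, and the resulting deduction of Theorem~\ref{thm main}.

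\subsection{Contents}

Section~\ref{section downset} describes the downset associated to $S$ and its depth function. Section~\ref{section bound} establishes the lower bound on $W(S)$. Theorem~\ref{thm main} is deduced from it in Section~\ref{section main}.

\section{The associated downset}\label{section downset}

In this section and the next, $S \ne \N$ is an arbitrary numerical semigroup. Its \emph{Ap\'ery set} $\ap(S)=\{a \in S \mid a-m \notin S\}$ consists of the least element of $S$ in each class mod $m$.

\subsection{Ap\'ery elements as monomials}

Write $P \setminus \{m\}=\{p_1,\dots,p_r\}$, so that $r=|P|-1$, and take commuting variables $x_1,\dots,x_r$. The \emph{weight} of a monomial $u=x_1^{a_1}\cdots x_r^{a_r}$ is
$$
\pi(u)=a_1p_1+\dots+a_rp_r \in S.
$$
When an Ap\'ery element is written as a sum of primitive elements, $m$ cannot occur. Hence every Ap\'ery element is the weight of some monomial.

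\begin{definition}
For each $a \in \ap(S)$, select the lexicographically least monomial of weight $a$. We denote by $I$ the set of these $m$ monomials.
\end{definition}

\begin{lemma}
The set $I$ is a downset: if $u,v$ are monomials and $uv \in I$, then $u \in I$.
\end{lemma}

\begin{proof}
If $\pi(u)-m$ were in $S$, so would be $\pi(uv)-m$. Thus $\pi(u) \in \ap(S)$. If a monomial $u'$ of the same weight preceded $u$, then $u'v$ would precede $uv$ and have the same weight, contrary to $uv \in I$.
\end{proof}

\begin{notation}
A \emph{proper factor} of a monomial $u$ is a divisor of $u$ other than $1$ and $u$. We denote by $V \subseteq I$ the set of all proper factors of members of $I$, and we set $T=\{u \in I \mid \deg u \ge 3\}$.
\end{notation}

\subsection{The depth function}

\begin{definition}
The \emph{depth} of $u \in I$ is $\delta(u)=\lceil (c-\pi(u))/m \rceil$. We set $q=\delta(1)=\lceil c/m \rceil$.
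\end{definition}

\begin{lemma}\label{lem depth}
The depth function has the following properties.
\begin{itemize}
\item[(i)] It is nonnegative, and $|L|=\sum_{u \in I}\delta(u)$.
\item[(ii)] If $uv \in I$, then $\delta(u) \ge \deg v$. In particular, $\delta(u) \ge 1$ for all $u \in V$.
\item[(iii)] If $uv \in I$, then $\delta(u)+\delta(v) \ge q-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u \in I$. As $\pi(u)-m \notin S$, we have $\pi(u)<c+m$, whence $\delta(u) \ge 0$. The elements of $L$ congruent to $\pi(u)$ mod $m$ are the $\pi(u)+jm$ with $0 \le j<\delta(u)$. Summing over the classes gives the formula.

(ii) Since $\pi(v) \ge m \deg v$, we have $\delta(u) \ge \delta(uv)+\deg v \ge \deg v$.

(iii) We have $m(\delta(u)+\delta(v)) \ge 2c-\pi(uv)>c-m>(q-2)m$.
\end{proof}

\section{A lower bound on $W(S)$}\label{section bound}

Let $u \in I$ be of degree $k \ge 0$. Write $u=y_1 \cdots y_k$ as a product of variables, with repetitions allowed, and set
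$$
\sigma(u)=\sum_{j=1}^k \delta(u/y_j)-(k-1)\delta(u).
$$
Without the ceiling in the definition of $\delta$, every $\sigma(u)$ would equal $c/m$, and their sum would be $c$. We first compute the actual sum, and then control the effect of rounding.

\subsection{Double counting}

\begin{definition}
The \emph{boundary weight} of $v \in I$ is
$$
\beta(v)=\sum_{x \,:\, vx \notin I}(1+\deg_x v),
$$
where $x$ runs over the variables and $\deg_x v$ is the exponent of $x$ in $v$.
\end{definition}

Thus $\beta(v) \ge 0$ always, and $\beta(v) \ge 1$ as soon as $vx \notin I$ for some variable $x$.

\begin{lemma}\label{lem count}
We have $\ \sum_{u \in I}\sigma(u)=|P||L|-\sum_{v \in I}\beta(v)\delta(v)$.
\end{lemma}

\begin{proof}
Let $v \in I$. The term $\delta(v)$ has coefficient $1-\deg v$ in $\sigma(v)$, and coefficient $1+\deg_x v$ in $\sigma(vx)$ for each variable $x$ with $vx \in I$. It occurs nowhere else. The sum of $1+\deg_x v$ over all $r$ variables is $r+\deg v$. Hence the total coefficient of $\delta(v)$ on the left is
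$$
(1-\deg v)+(r+\deg v-\beta(v))=|P|-\beta(v).
$$
We conclude by Lemma~\ref{lem depth}(i).
\end{proof}

\subsection{Rounding}

\begin{lemma}\label{lem round}
We have $\ \sum_{u \in I}\sigma(u) \ge c-\sum_{u \in T}(\deg u-2)$.
\end{lemma}

\begin{proof}
For $u \in I$, let $\gamma(u)$ be the number of integers in $[c,2c[$ congruent to $\pi(u)$ mod $m$. Then
$$
\gamma(u)=\left\lceil \frac{2c-\pi(u)}{m} \right\rceil-\delta(u), \qquad \gamma(u) \le q, \qquad \sum_{u \in I}\gamma(u)=c.
$$
Let $u=y_1\cdots y_k \in I$. If $k \le 1$, then $\sigma(u)=\delta(1)=q \ge \gamma(u)$. Suppose $k \ge 2$. The weights of the monomials $u/y_j$ add up to $(k-1)\pi(u)$, so
\begin{align*}
\sum_{j=1}^k \delta(u/y_j) \ \ge\ \frac{kc-(k-1)\pi(u)}{m}
&\ =\ \frac{2c-\pi(u)}{m}+(k-2)\,\frac{c-\pi(u)}{m}\\
&\ \ge\ \frac{2c-\pi(u)}{m}+(k-2)(\delta(u)-1).
\end{align*}
The left-hand side is an integer, so the last fraction may be replaced by its ceiling $\gamma(u)+\delta(u)$. Subtracting $(k-1)\delta(u)$ then gives
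$$
\sigma(u) \ge \gamma(u)-(k-2).
$$
It remains to sum over $u \in I$.
\end{proof}

Lemmas~\ref{lem count} and~\ref{lem round} together yield our bound.

\begin{theorem}\label{thm bound}
We have $W(S) \ge B-R$, where
$$
B=\sum_{v \in I}\beta(v)\delta(v), \qquad R=\sum_{u \in T}(\deg u-2).
$$
\end{theorem}

All terms of $B$ are nonnegative, so any partial sum bounds $B$ from below.

\begin{example}
Let $S$ be generated by $P=\{14,22,23,57,61,62,63\}$, one of the near-misses of~\cite{EF}. Here $c=56$, $|L|=13$ and $W(S)=35$. Let $x,y$ be the variables of weights $22,23$. Then $I$ consists of the ten monomials of degree at most $3$ in $x,y$, together with the four other variables. We find $B=4(3+3+1+1+1)=36$ and $R=4$, so the theorem gives $W(S) \ge 32$.
\end{example}

\section{Proof of main theorem}\label{section main}

Let $S$ satisfy $|P| \ge m/3$. By Theorem~\ref{thm FGH} we may assume $|P| \ge 4$, so that there are at least three variables. Call a monomial \emph{pure} if it is a power of a single variable, and \emph{mixed} otherwise.

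\subsection{Proof in the pure case}\label{section pure}

Assume that $T$ contains no mixed monomial. Let $x$ be a variable, and let $x^h$ be its highest power in $I$. For $2 \le j \le h$ and any variable $y \ne x$, we have $x^jy \notin I$, whence $\beta(x^j) \ge 1$. Moreover $\delta(x^j) \ge h-j$ by Lemma~\ref{lem depth}(ii). So these powers $x^j$ contribute to $B$ at least
$$
\sum_{j=2}^h (h-j)=\sum_{j=2}^h (j-2),
$$
which is exactly their contribution to $R$. Summing over $x$ gives $B \ge R$, and $W(S) \ge 0$ by Theorem~\ref{thm bound}.

\subsection{Proof in the mixed case}

Assume now that $T$ contains a mixed monomial. Being a downset, $I$ then contains a product $xyz$ of three variables with $x \ne y$. The pairs $\{x,yz\}$ and $\{y,xz\}$ consist of four distinct elements of $V$, and each pair has total depth at least $q-1$ by Lemma~\ref{lem depth}(iii). Adding the depths of $1$ and of the other elements of $V$, we get from Lemma~\ref{lem depth}(i) and (ii) that
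$$
|L| \ge q+2(q-1)+(|V|-4)=3q+|V|-6.
$$
If $|V| \ge 6$, then $|P||L| \ge (m/3)(3q) \ge c$, as required.

So let $|V| \le 5$. A product of three distinct variables has six proper factors, hence $z \in \{x,y\}$, say $z=x$. Thus $V$ consists of
$$
V_0=\{x,\ y,\ x^2,\ xy\}
$$
and at most one more monomial. Every $u \in T$ therefore has at most one proper factor outside $V_0$. This has two consequences.
\begin{itemize}
\item No variable $t \ne x,y$ divides $u$. Otherwise $t$ and some multiple of $t$ of degree $2$ would be two such factors.
\item If $\deg u \ge 4$, then $u=x^4$. Indeed, $u$ has only one proper factor of degree at least $3$, so it is pure of degree $4$; and $y^4$ is ruled out by its factors $y^2,y^3$.
\end{itemize}
It follows that
$$
T \subseteq \{x^3,\ x^2y,\ xy^2,\ y^3,\ x^4\}.
$$
Fix a variable $t \ne x,y$, and recall that $\delta \ge 1$ on $V$.

\medskip
\noindent
\textbf{Case I.} Assume $T \subseteq \{x^3,x^2y\}$. Then $R \le 2$. Neither $x^2t$ nor $xyt$ is in $I$, so $B \ge \delta(x^2)+\delta(xy) \ge 2$.

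\medskip
\noindent
\textbf{Case II.} Assume that $T$ contains $xy^2$, $y^3$ or $x^4$. Then either
\begin{align*}
V&=V_0 \cup \{y^2\} \quad\text{and}\quad T \subseteq \{x^3,x^2y,xy^2,y^3\}, \quad \text{or}\\
V&=V_0 \cup \{x^3\} \quad\text{and}\quad T \subseteq \{x^3,x^2y,x^4\}.
\end{align*}
Either way, $R \le 4$ and $t \notin V$. The latter gives $vt \notin I$ for all $v \in V$, so $B \ge |V|=5$.

\medskip
In both cases $B \ge R$, whence $W(S) \ge 0$ by Theorem~\ref{thm bound}. Theorem~\ref{thm main} is proved. \hfill $\Box$

\bigskip
The hypothesis $|P| \ge m/3$ played no role in Section~\ref{section pure}. That argument and Theorem~\ref{thm FGH} therefore also give the following statement, with no restriction on the multiplicity.

\begin{corollary}
Let $S$ be a numerical semigroup. Suppose that $p+p'+p'' \notin \ap(S)$ whenever $p,p',p'' \in P$ are not all equal. Then $W(S) \ge 0$. \hfill $\Box$
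\end{corollary}

\begin{thebibliography}{99}

\bibitem{D} M. Delgado, Conjecture of Wilf: a survey, in: \emph{Numerical Semigroups}, Springer INdAM Ser. 40, Springer, Cham, 2020, 39--62.

\bibitem{E1} S. Eliahou, Wilf's conjecture and Macaulay's theorem, J. Eur. Math. Soc. 20 (2018) 2105--2129.

\bibitem{E2} S. Eliahou, A graph-theoretic approach to Wilf's conjecture, Electron. J. Combin. 27(2) (2020) \#P2.15. arXiv:1909.03699.

\bibitem{E3} S. Eliahou, Divsets, numerical semigroups and Wilf's conjecture. HAL: hal-04234167.

\bibitem{EF} S. Eliahou and J. Fromentin, Near-misses in Wilf's conjecture. arXiv:1710.03623.

\bibitem{FGH} R. Fr\"oberg, C. Gottlieb and R. H\"aggkvist, On numerical semigroups, Semigroup Forum 35 (1987) 63--83.

\bibitem{Sa} A. Sammartano, Numerical semigroups with large embedding dimension satisfy Wilf's conjecture, Semigroup Forum 85 (2012) 439--447.

\bibitem{Sv} Y. Svoray, A proof of Wilf's conjecture and its equality case for (almost) every numerical semigroup. Preprint (2026), arXiv:2612.15621.

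\bibitem{W} H. S. Wilf, A circle-of-lights algorithm for the ``money-changing problem'', Amer. Math. Monthly 85 (1978) 562--565.

\bibitem{Z} A. Zhai, An asymptotic result concerning a question of Wilf. Preprint (2011), arXiv:1111.2779.

\end{thebibliography}

\end{document}
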